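\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\grt}{\mathfrak{grt}}
\newcommand{\dmr}{\mathfrak{dmr}}
\newcommand{\krv}{\mathfrak{krv}}
\newcommand{\rc}{\mathfrak{rc}}
\newcommand{\lkv}{\mathfrak{lkv}}
\newcommand{\ls}{\mathfrak{ls}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\Skew}{\mathrm{Skew}}
\newcommand{\Vep}{\mathrm{Vep}}
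\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\dep}{dp}

\title[Reduced coaction and the pentagon equation]{The reduced coaction equation implies the pentagon equation in low depth, and a polylogarithmic characterization of the Grothendieck--Teichm\"uller Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Howarth and Ren described the reduced coaction Lie algebra $\rc_0$ and the double shuffle Lie algebra $\dmr_0$ by the vanishing of two families of polylogarithms on the defect of the pentagon equation. We show that the weaker of these conditions forces much more of the defect to vanish. No skew symmetry is assumed.

In every weight, a solution of the reduced coaction equation, or equivalently an element of the Kashiwara--Vergne Lie algebra $\krv_2$, satisfies the full pentagon equation up to depth $4$. A solution invariant under the exchange of $0$ and $\infty$, in particular any element of $\dmr_0$, satisfies it up to depth $5$. The linearized Kashiwara--Vergne and double shuffle Lie algebras coincide in depth $4$, and in depth $5$ for odd weights.

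We also characterize $\grt_1$ itself, in all depths, by the vanishing on the defect of the polylogarithms whose indices are $1$ or $2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Three Lie algebras}
Drinfeld's Lie algebra $\grt_1$ \cite{Dr} is cut out of the free Lie algebra on two generators by the pentagon equation alone \cite{F1}. It is contained in Racinet's double shuffle Lie algebra $\dmr_0$ \cite{Ra,F2}, which in turn embeds into the Kashiwara--Vergne Lie algebra $\krv_2$ of Alekseev and Torossian \cite{AT,S1,S2,EF}. Both inclusions are conjectured to be equalities in weights $\ge3$.

The smallest of the three is now known. By Brown's theorem \cite{Br} and the recent upper bound of \cite{O}, it is free on one generator in each odd weight $\ge3$; see \cite{W,Hi} for other proofs of that bound. The two larger Lie algebras have not been determined.

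\subsection{The reduced coaction and the defect of the pentagon equation}
Howarth and Ren \cite{HR} measure a Lie series $\psi$ by its pentagon defect $\alpha$. They prove that $\dmr_0$ is defined by the vanishing of the two-variable polylogarithms $l^{y,x}_{\be,\bff}$ on $\alpha$. For skew-symmetric $\psi$, the vanishing for $\bff$ of depth one defines the reduced coaction Lie algebra $\rc_0$. Under a further condition, called $\Vep$, they embed $\rc_0$ into $\krv_2$.

Closely related equations appear in Kuno's work \cite{Ku}, and Ren \cite{R1} expresses both conditions through Brunnian Lie algebras. Kawamura and Maesaka \cite{KM} identify the Kashiwara--Vergne equations with the double shuffle relations in which one stuffle factor has depth one.

Little is known about passing from the weakest of these conditions to the stronger ones. The depth-graded versions $\ls\subset\lkv$ of $\dmr_0$ and $\krv_2$ agree in depths $1$, $2$ and $3$ by Furusho, Komiyama, Raphael and Schneps \cite{FKRS}. Naef and Willwacher \cite{NW} have checked the conjectures by computer up to weight $29$. To our knowledge, no comparison valid in all weights was available in depth $4$ or more.

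\subsection{Motivation and contributions of the paper}
We apply the reduced coaction to the defect itself. If $\psi$ solves the reduced coaction equation, then $\alpha$ solves an equation of the same shape in three letters (Proposition~\ref{prop:key}). This equation lowers the degree in each letter, and so it propagates vanishing from one degree to the next.

In low depth, combining it with the Lie property gives linear substitutions that preserve the coefficients of $\alpha$. Some of them are unipotent. Since the coefficients are polynomials, they lose their variables one at a time and finally vanish. These arguments control all coefficients of $\alpha$, including those that the $l^{y,x}_{\be,\bff}$ do not see.

\subsection{Main results}
Let $k$ be a field of characteristic zero. Write $x,y$ for the generators $x_0,x_1$ of \cite{HR}, and put $z=-x-y$. All our equations are homogeneous, so $\psi$ always denotes an element of the weight $n$ part $\mathbb L_n$ of $\Lie(x,y)$, with $n\ge3$.

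For a letter $e$, the operators $d^R_e$ and $d^L_e$ delete an initial, respectively final, letter $e$ and kill all other words. The operator $\mu_e$ replaces an adjacent pair $ee$ by $e$, summed over all such pairs, and the \emph{reduced coaction} is $\mu=\sum_e\mu_e$. Set
\[
\cE(\psi)=\mu\psi+d^L_x\psi+d^R_y\psi,\qquad
\rr_n=\{\psi\in\mathbb L_n\mid \cE(\psi)\in kx^{n-1}+ky^{n-1}\},\qquad \rr=\bigoplus_{n\ge3}\rr_n .
\]
Up to completion, $\rc_0=\rr\cap\Skew$, where $\Skew$ is the condition $\psi(x,y)=-\psi(y,x)$. The condition $\Vep$ reads $[x,\psi(z,x)]+[y,\psi(z,y)]=0$.

We recall in Section~\ref{sec:rc} that each $\psi\in\rr$ can be written uniquely as $u_y-u_x$ with $[x,u_x]+[y,u_y]=0$. This identifies $\rr$ with $\krv_2$ in weights $\ge3$. The formula $\Theta\psi=u_y(z,y)$ defines an involution of $\rr$, which corresponds to exchanging the points $0$ and $\infty$.

The defect is the element
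\begin{equation}\label{eq:alpha}
\begin{split}
\alpha=\alpha(\psi)={}&\psi(t_{12},t_{23})+\psi(t_{12}+t_{13},t_{24}+t_{34})+\psi(t_{23},t_{34})\\
&-\psi(t_{12},t_{23}+t_{24})-\psi(t_{13}+t_{23},t_{34})
\end{split}
\end{equation}
of the Drinfeld--Kohno Lie algebra $\ft_4$, and $\psi\in\grt_1$ if and only if $\alpha=0$. It is a Lie polynomial in the three free variables
\[
a=t_{12},\qquad p=t_{23},\qquad b=t_{24}.
\]
The \emph{depth} of a word is its degree in $y$, or its total degree in $p$ and $b$. A polynomial has depth $\ge d$ if all its words do.

The coefficients of $\alpha$ are the values on $\alpha$ of formal multiple polylogarithms in two variables. Up to sign, $l^{y,x}_{\be,\bff}(\alpha)$ is the coefficient of a word in which $\dep(\bff)$ letters $p$ precede $\dep(\be)$ letters $b$.

Our main result is that the reduced coaction equation implies the whole pentagon equation in low depth.

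\begin{mainthm}\label{thm:A}
Let $\psi\in\rr$ be of any weight.
\begin{enumerate}
\item[(i)] The defect $\alpha(\psi)$ has depth $\ge5$.
\item[(ii)] If $\Theta\psi=\psi$, then $\alpha(\psi)$ has depth $\ge6$.
\end{enumerate}
Part (ii) applies to every element of $\dmr_0$ and to every element of $\rc_0\cap\Vep$.
\end{mainthm}

It rests on the following statement, which holds in all depths.

\begin{mainthm}\label{thm:B}
Let $\psi\in\mathbb L_n$.
\begin{enumerate}
\item[(i)] We have $\psi\in\rr$ if and only if every word of $\alpha(\psi)$ contains at least two letters $p$.
\item[(ii)] If $\psi\in\rr$ and $\Theta\psi=\psi$, then every word of $\alpha(\psi)$ also contains at least three letters $b$. In particular, $l^{y,x}_{\be,\bff}(\alpha)=0$ whenever $\dep(\bff)=1$ or $\dep(\be)\le2$.
\end{enumerate}
\end{mainthm}

Next we compare the Kashiwara--Vergne and double shuffle equations. Subscripts $n,d$ denote weight and depth.

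\begin{mainthm}\label{thm:C}
\begin{enumerate}
\item[(i)] Every $\psi\in\rr$ satisfies the stuffle relations of total depth $\le4$. If $\Theta\psi=\psi$, it satisfies those of total depth $5$ as well.
\item[(ii)] We have $\lkv_{n,4}=\ls_{n,4}$ for all $n$, and $\lkv_{n,5}=\ls_{n,5}$ for all odd $n$.
\end{enumerate}
\end{mainthm}

Thus the extra condition separating $\rc_0$ from $\dmr_0\cap\Skew$ in \cite[Theorem~C]{HR} is automatic up to depth $4$, and up to depth $5$ on $\Vep$.

Finally, we add $\grt_1$ to the polylogarithmic characterizations of \cite{HR}. A word $a^{k_r-1}e_r\cdots a^{k_1-1}e_1$ with $e_i\in\{p,b\}$ corresponds to a polylogarithm of index $(k_1,\dots,k_r)$. The words below are therefore those with all $k_i\in\{1,2\}$, possibly followed by one letter $a$.

\begin{mainthm}\label{thm:D}
An element $\psi\in\mathbb L_n$ lies in $\grt_1$ if and only if the coefficient in $\alpha(\psi)$ of every word without two consecutive letters $a$ is zero.
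\end{mainthm}

Several ingredients are not new. The identification of $\rr$ with $\krv_2$ and Theorem~\ref{thm:B}(i) are variants of results in \cite{HR,Ku,R1,KM}; we include short proofs in our conventions. For the involution $\Theta$ on $\dmr_0$, see \cite{EF,R2,KM}. Proposition~\ref{prop:key} is a non-cyclic form of the facts that infinitesimal braids have no divergence and that cabling preserves this property \cite{AT}. Theorem~\ref{thm:D} is obtained by isolating what is used in Willwacher's version \cite{W} of the argument of \cite{O}.

We do not prove that $\rr=\grt_1$, nor that $\rr=\dmr_0$. The first cases that our results leave open are depth $5$ for solutions with $\Theta\psi=-\psi$, and depth $6$ for solutions with $\Theta\psi=\psi$. Also, Theorem~\ref{thm:A} concerns the defining equations: it does not say that a truncation of $\psi$ extends to an element of $\grt_1$.

\section{Notations and preliminaries}\label{sec:prelim}

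\subsection{Lie polynomials}\label{subsec:lie}
We write $S$ for the antipode of a free associative algebra, $L_w$ and $R_w$ for left and right multiplication by $w$, and $c_w(\varphi)$ for the coefficient of a word $w$ in $\varphi$. Let $\varphi$ be a Lie polynomial without linear term. The following facts are standard \cite{Re}.
\begin{enumerate}
\item[(L1)] We have $S\varphi=-\varphi$. Moreover, $\varphi$ is killed by the derivation sending one letter to $1$ and the others to $0$.
\item[(L2)] If no word of $\varphi$ begins with the letter $e$, then $\varphi$ does not involve $e$. The same holds with ``ends'' in place of ``begins''. This is Dynkin's formula for the degree in $e$.
\end{enumerate}

Single out a \emph{passive} letter, say $a$. For a word $\pi=e_1\cdots e_d$ in the other letters, define the \emph{gap polynomial}
\[
\varphi_\pi(v_0,\dots,v_d)=\sum c_{a^{m_0}e_1a^{m_1}\cdots e_da^{m_d}}(\varphi)\,v_0^{m_0}\cdots v_d^{m_d}.
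\]
By (L1) it is invariant under a common translation of the $v_i$. It is therefore a polynomial $\varphi_\pi[u_1,\dots,u_d]$ in the differences $u_i=v_{i-1}-v_i$.

This second polynomial records the coefficients of $\varphi$ in the free generators $\ad_a^m(e)$. Hence the polynomials $\varphi_\pi[u]$ satisfy the shuffle relations, each letter $e_i$ moving together with its variable $u_i$.

The operators $\mu_e$ and $d^R_e$, for $e\ne a$, act by setting one gap variable to $0$. In the resulting identities, translation invariance allows us to replace this $0$ by a free variable $w$.

\subsection{The defect}\label{subsec:defect}
The Lie algebra $\ft_4$ is generated by the $t_{ij}=t_{ji}$, subject to $[t_{ij},t_{kl}]=0$ and $[t_{ij},t_{ik}+t_{jk}]=0$ for distinct indices. Let $\pr_i$ erase the $i$-th strand. Its kernel is freely generated by the $t_{ij}$ with $j\ne i$, and $\ft_4=\ker\pr_i\rtimes\ft_3$.

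It is immediate from \eqref{eq:alpha} that each $\pr_i$ kills $\alpha$. So $\alpha\in\ker\pr_2=\Lie(a,p,b)$, and \emph{every word of $\alpha$ contains all three letters}.

The Lie algebra $\ft_4$ acts on $U(\ker\pr_i)$. The kernel acts by left multiplication, and the remaining generators $t_{jl}$ act by the derivations $D_{jl}=\ad t_{jl}$. An element of the kernel is recovered by applying it to $1$. For $i=2$ we have
\[
D_{13}\colon a\mapsto[a,p],\ \ p\mapsto[p,a],\ \ b\mapsto0;\qquad
D_{34}\colon a\mapsto0,\ \ p\mapsto[p,b],\ \ b\mapsto[b,p].
\]
Put
\[
X=D_{13}+L_a-R_p,\qquad Y=D_{34}+L_b .
\]

\begin{lemma}\label{lem:formula}
In $k\langle a,p,b\rangle$ we have
\[
\alpha=\psi(X,Y)(1)+\psi(a,p)-\psi(a,p+b)+\psi(p,-p-b).
\]
In particular, if $\psi$ has depth $\ge d$, then so does $\alpha$.
\end{lemma}

\begin{proof}
Write $\psi(t_{12}+t_{13},t_{24}+t_{34})=\psi(t_{13},t_{34})+G$ and $\psi(t_{13}+t_{23},t_{34})=\psi(t_{13},t_{34})+G'$, with $G,G'\in\ker\pr_2$. The maps $\xi\mapsto L_\xi$ and $\xi\mapsto-R_\xi$ are commuting Lie morphisms, compatible with derivations. Hence
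\[
\psi(X,Y)=\psi(D_{13},D_{34})+L_G-R_{G'},
\]
and $\psi(X,Y)(1)=G-G'$. Also $\psi(t_{23},t_{34})=\psi(p,-p-b)$, because $t_{23}+t_{24}+t_{34}$ commutes with both arguments. This gives the formula. For the last claim, $X$ does not lower the depth and $Y$ raises it by one.
\end{proof}

\subsection{Polylogarithms and stuffle relations}
For an index $\bk=(k_1,\dots,k_r)$ put $l_\bk(\psi)=(-1)^rc_{x^{k_r-1}y\cdots x^{k_1-1}y}(\psi)$. For two nonempty indices $\be=(e_1,\dots,e_r)$ and $\bff=(f_1,\dots,f_s)$, the polylogarithm $l_{\be,\bff}=l^{y,x}_{\be,\bff}$ is given on $\ker\pr_2$ by \cite[Section~3.2]{HR}
\[
l_{\be,\bff}(\alpha)=(-1)^{r+s}\,c_{a^{f_s-1}p\,\cdots\, a^{f_1-1}p\;a^{e_r-1}b\,\cdots\, a^{e_1-1}b}(\alpha).
\]
By translation invariance, these numbers vanish for all $\be,\bff$ of depths $r,s$ if and only if the gap polynomial $\alpha_{p^sb^r}$ is zero.

The defect used in \cite{HR} has $-\psi(t_{34},t_{23})$ in place of $\psi(t_{23},t_{34})$. The difference lies in $\Lie(p,b)$, so it affects only the indices all of whose entries are $1$. On our $\alpha$, the polylogarithms with these indices vanish automatically.

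Let $D(\bk,\bm)$ be the value on $\psi$ of the stuffle product $\bk*\bm$, that is, the sum of the $l_{\mathbf j}(\psi)$ over its terms $\mathbf j$. We use two known results.

\begin{proposition}[{\cite{F2}; \cite[Section~3.1 and Theorem~A]{HR}}]\label{prop:furusho}
\begin{enumerate}
\item[(i)] Let $\bk,\bm$ have total weight $n>\dep(\bk)+\dep(\bm)$. Then
\[
D(\bk,\bm)=-\sum l_{\be,\bff}(\alpha).
\]
The sum runs over the terms of $\bk*\bm$ whose last entry comes from $\bk$ alone. Each such term is cut into $\be,\bff$ just after the entry containing the last entry of $\bm$.
\item[(ii)] If $\psi\in\dmr_0$, then $l_{\be,\bff}(\alpha)=0$ for all $\be,\bff$.
\end{enumerate}
\end{proposition}

Part (i) is Furusho's two-variable stuffle identity, evaluated on the first two terms of \eqref{eq:alpha}.

\section{The reduced coaction equation without skew symmetry}\label{sec:rc}

We begin with two identities valid for all $\psi\in\mathbb L_n$. By (L1), $S\mu\psi=\mu\psi$ and $Sd^L_e\psi=d^R_e\psi$. Therefore
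\begin{equation}\label{eq:SE}
S\cE(\psi)=\mu\psi+d^R_x\psi+d^L_y\psi,\qquad\text{so that}\qquad \cE\big(\psi(y,x)\big)=\big(S\cE(\psi)\big)(y,x).
\end{equation}

\begin{lemma}\label{lem:basis}
Let $\chi\in\mathbb L_n$ and $\varphi=\chi(z,y)$. Then $\cE(\chi)(z,y)=\mu\varphi+d^R_y\varphi$.
\end{lemma}

\begin{proof}
The operator $\mu$ multiplies adjacent letters by the product with $x\odot x=x$, $y\odot y=y$ and $x\odot y=y\odot x=0$. The corresponding product for the basis $z,y$ is
\[
v\odot'v'=v\odot v'-\epsilon(v)v'-\epsilon(v')v,
\]
where $\epsilon$ is the coefficient of $x$. So the reduced coaction in that basis is $\mu'=\mu-2\partial+d^L_x+d^R_x$. Here $\partial$ is the derivation $x\mapsto1$, $y\mapsto0$, and it kills $\varphi$.

In the basis $z,y$, deleting a final $z$ is the operator $-d^L_x$, and deleting an initial $y$ is the operator $d^R_y-d^R_x$. Adding these two to $\mu'$ gives the claim.
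\end{proof}

\begin{lemma}\label{lem:even}
If $\psi\in\rr_n$ and $n$ is even, then $c_{x^{n-1}y}(\psi)=0$ and $\cE(\psi)=0$.
\end{lemma}

\begin{proof}
Put $c=c_{x^{n-1}y}(\psi)$, so that $c_{x^{n-2}yx}(\psi)=-(n-1)c$. The coefficients of $yx^{n-2}$ and $x^{n-2}y$ in $\cE(\psi)$ vanish, which gives
\[
2c_{yyx^{n-2}}+(n-1)c_{yx^{n-1}}=0,\qquad c_{x^{n-2}yy}+c_{yx^{n-2}y}=c .
\]
For even $n$, reversing a word changes the sign of its coefficient. The second equation then gives $c_{yyx^{n-2}}=-c$, and the first gives $(n+1)c=0$.

By \eqref{eq:SE}, the same argument applies to $\psi(y,x)$. The two possible coefficients of $\cE(\psi)$ are $c_{yx^{n-1}}(\psi)$ and $c_{y^{n-1}x}(\psi)$, so both vanish.
\end{proof}

Call a pair $(u_x,u_y)\in\mathbb L_n^2$ \emph{special} if $[x,u_x]+[y,u_y]=0$. Then
\[
h=xu_x+yu_y=u_xx+u_yy
\]
is invariant under rotation of words, and
\begin{equation}\label{eq:hess}
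d^R_eu_{e'}=d^R_ed^L_{e'}h=d^L_{e'}u_e\qquad(e,e'\in\{x,y\}).
\end{equation}
A special pair lies in $\krv_2$ if the cyclic word $|xd^R_xu_x+yd^R_yu_y|$ is a multiple of $|(x+y)^n-x^n-y^n|$.

\begin{proposition}\label{prop:kv}
The map $(u_x,u_y)\mapsto\psi=u_y-u_x$ is a bijection from the weight $n$ part of $\krv_2$ to $\rr_n$. For such a pair there is $\lambda\in k$ with
\begin{equation}\label{eq:lambda}
\mu h=\lambda\big((x+y)^n-x^n-y^n\big),\qquad \cE(\psi)=\lambda(x^{n-1}-y^{n-1}).
\end{equation}
\end{proposition}

\begin{proof}
Let $\psi\in\rr_n$. By Lemma~\ref{lem:even} we have $S\cE(\psi)=\cE(\psi)$. By \eqref{eq:SE} this says
\[
(d^R_y-d^R_x)\psi=(d^L_y-d^L_x)\psi .
\]
In the basis $z,y$, it means that no word of $[y,\psi]$ both begins and ends with $y$.

Take $z$ as the passive letter. The gap polynomials of $[y,\psi]$ vanish when the first and last variables are $0$, hence whenever they are equal. So $[y,\psi]=[z,u_x]$ for some polynomial $u_x$. We may take $u_x\in\mathbb L_n$, since the Poincar\'e--Birkhoff--Witt projection commutes with $\ad z$, and $u_x$ is then unique. With $u_y=\psi+u_x$ we obtain the unique special pair of difference $\psi$.

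Now take any special pair, and let $\psi=u_y-u_x$. We have $d^R_e\mu h=\mu u_e+d^R_eu_e$, so \eqref{eq:hess} gives
\[
\cE(\psi)=(d^R_y-d^R_x)\mu h .
\]
The polynomial $\mu h$ is invariant under rotation and contains neither $x^n$ nor $y^n$. A rotation-invariant polynomial killed by $d^R_y-d^R_x$ has coefficients independent of every letter, so it is a multiple of $(x+y)^n$. Hence $\psi\in\rr_n$ if and only if $\mu h$ has the form \eqref{eq:lambda}, and the formula for $\cE(\psi)$ follows.

Finally, by rotation invariance all $n$ adjacent pairs of $h$ contribute equally to the cyclic word $|\mu h|$. Thus $|\mu h|=n\,|xd^R_xu_x+yd^R_yu_y|$. Since $|\mu h|$ determines $\mu h$, this is the Kashiwara--Vergne condition.
\end{proof}

\begin{lemma}\label{lem:theta}
The formula $\Theta\psi=u_y(z,y)$ defines an involution of $\rr_n$. It fixes $\rc_0\cap\Vep$ pointwise.
\end{lemma}

\begin{proof}
The substitution $x\mapsto z$, $y\mapsto y$ is an involution. By Lemma~\ref{lem:basis} and \eqref{eq:lambda},
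\[
\cE(\Theta\psi)(z,y)=\mu u_y+d^R_yu_y=d^R_y\mu h=\lambda\big((-z)^{n-1}-y^{n-1}\big).
\]
So $\Theta\psi\in\rr_n$. Substituting in $[z,u_x]=[y,\psi]$ shows that the special pair of $\Theta\psi$ is $(-u_x(z,y),\psi(z,y))$. Hence $\Theta^2\psi=\psi$.

Let $\psi\in\rc_0\cap\Vep$. The same substitution turns $\Vep$ into $[y,\psi]+[z,\psi(x,z)]=0$. So $u_x=-\psi(x,z)=\psi(z,x)$. Then $\Vep$ gives $u_y=\psi(z,y)$, which means $\Theta\psi=\psi$.
\end{proof}

The proof also shows that the map $L_1$ of \cite[Theorem~D]{HR} is, up to sign, the restriction of the bijection of Proposition~\ref{prop:kv}.

\section{The reduced coaction of the defect}\label{sec:key}

\subsection{The basic identity}
On $k\langle a,p,b\rangle$ define
\[
\cM=\mu+d^R_p+d^L_a,\qquad\text{so that}\qquad \mu(pwa)=p\,\cM(w)\,a .
\]

\begin{proposition}\label{prop:key}
For every $\psi\in\mathbb L_n$, writing $\cE=\cE(\psi)$, we have
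\begin{equation}\label{eq:key}
\cM\alpha=\cE(a,p)-\cE(a,p+b)+(S\cE)(p,-p-b).
\end{equation}
If $\psi\in\rr$, then $\cM\alpha=0$.
\end{proposition}

\begin{proof}
We first show that $\mu$ commutes with $D=D_{13}$. We have
\[
\mu(ww')=\mu(w)w'+w\mu(w')+\varrho(w,w'),\qquad \varrho(w,w')=\sum_ed^L_e(w)\,e\,d^R_e(w'),
\]
where $\varrho$ is the Fox pairing of \cite{ANR}. The commutator $[\mu,D]$ vanishes on letters. It satisfies the same product rule, for the Fox pairing $\varrho(D\cdot,\cdot)+\varrho(\cdot,D\cdot)-D\varrho(\cdot,\cdot)$.

That pairing vanishes on pairs of letters. Indeed, on $(a,a)$ it equals $-pa+ap-[a,p]$, and on $(a,p)$ it equals $ap-ap$. The other cases are symmetric to these or trivial. Hence $[\mu,D_{13}]=0$, and likewise $[\mu,D_{34}]=0$.

A direct computation gives $X(pwa)=pX(w)a$ and $Y(pwa)=pY(w)a$. On words that begin with $p$ and end with $a$, the operator $\mu$ commutes with $L_a$, $L_b$ and $R_p$. Therefore $\cM$ commutes with $X$ and $Y$. As $\cM(1)=0$, it kills $\psi(X,Y)(1)$.

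It remains to treat the last three terms of Lemma~\ref{lem:formula}. Clearly $\cM\psi(a,p)=\cE(a,p)$. Since $(p+b)\odot(p+b)=p+b$ and $a\odot(p+b)=0$, we also have $\cM\psi(a,p+b)=\cE(a,p+b)$. For the last term, apply Lemma~\ref{lem:basis} to $\chi=\psi(y,x)$, with $b,p$ in the roles of $x,y$. By \eqref{eq:SE} the result is $(S\cE)(p,-p-b)$. This proves \eqref{eq:key}.

If $\psi\in\rr$, then $\cE=\lambda(x^{n-1}-y^{n-1})$, with $\lambda=0$ when $n$ is even. The right-hand side of \eqref{eq:key} is then zero.
\end{proof}

\subsection{The terms linear in $b$}

\begin{lemma}\label{lem:blinear}
Let $\psi\in\rr$. Then $\alpha$ has no term linear in $b$ if and only if $\Theta\psi=\psi$.
\end{lemma}

\begin{proof}
The Lie algebra $J=\ker\pr_2\cap\ker\pr_4$ is the ideal generated by $b=t_{24}$ in either kernel. In either kernel, an element of $J$ has no term linear in $b$ if and only if it lies in $[J,J]$. We may therefore compute in $\ker\pr_4=\Lie(t_{14},b,t_{34})$.

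Put $\eta=\psi(z,y)$. If $P+Q+R$ commutes with $P$ and $Q$, then $\psi(P,Q)=\eta(R,Q)$. Hence
\[
\alpha=\eta(b,t_{34})-\eta(t_{14}+b,t_{34})+\eta(t_{14},b+t_{34})-\psi(D_{12},D_{23}+L_b)(1).
\]
By (L2), the part linear in $b$ is determined by the words $bw$ with $w$ free of $b$. Write their sum as $b\,K(t_{14},t_{34})$.

Work modulo the words that contain $b$ twice, or contain it once but not at the beginning; their span is stable under all the operators involved. Then $D_{12}(bw)\equiv b\,t_{14}w$ and $(D_{23}+L_b)(bw)\equiv b\,t_{34}w$. Since derivations kill $1$, the last term of $\alpha$ contributes $-d^L_y\psi$ to $K$. So
\[
K=(d^R_x\eta)(0,y)+(d^R_y-d^R_x)\eta-d^L_y\psi .
\]
By \eqref{eq:hess}, $d^L_y\psi=(d^R_y-d^R_x)u_y$ and $(d^R_xu_y)(0,y)=(d^L_yu_x)(0,y)=0$. With $\theta=\eta-u_y=(\psi-\Theta\psi)(z,y)$, this gives
\[
K=(d^R_y-d^R_x)\theta+(d^R_x\theta)(0,y).
\]

If $\theta=0$, then $K=0$. Conversely, suppose $K=0$. In the basis $z,y$, the only word of $\theta$ that can begin with $y$ is $y^n$. This word does not occur in a Lie polynomial, so $\theta=0$ by (L2).
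\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
(i) Every word of $\alpha$ contains $p$. So the part of $\cM\alpha$ free of $p$ is $d^R_p$ applied to the part of $\alpha$ linear in $p$. By \eqref{eq:key} it equals
\[
\cE(a,0)+\cE(0,b)-\cE(a,b),
\]
which vanishes exactly when $\psi\in\rr$. We conclude by (L2).

(ii) Let $\alpha^{(j)}$ be the part of $\alpha$ of degree $j$ in $b$. By Lemma~\ref{lem:blinear}, $\alpha^{(0)}=\alpha^{(1)}=0$. The only summand of $\cM$ that changes the degree in $b$ is $\mu_b$. So Proposition~\ref{prop:key} gives $\mu_b\alpha^{(2)}=0$.

For $w\in k\langle a,p\rangle$, write $w\cdot b=w_{(1)}\,b\,S(w_{(2)})$ for the adjoint action, in Sweedler's notation. Since $\alpha^{(2)}$ is a Lie polynomial, it has the form $\sum_i(w_i\cdot b)(w_i'\cdot b)$. The operator $\mu_b$ keeps the terms in which nothing separates the two letters $b$. Hence
\[
\mu_b\alpha^{(2)}=\sum_iw_i\,b\,S(w_i').
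\]
It follows that $\sum_iw_i\otimes w_i'=0$, and so $\alpha^{(2)}=0$. \qed

\begin{corollary}\label{cor:dmr}
If $\psi\in\dmr_0$, then $\psi\in\rr$ and $\Theta\psi=\psi$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:furusho}(ii), the gap polynomials $\alpha_{pb^r}$ and $\alpha_{p^sb}$ all vanish. By (L2), $\alpha$ has no term linear in $p$ and no term linear in $b$. Apply Theorem~\ref{thm:B}(i) and Lemma~\ref{lem:blinear}.
\end{proof}

\section{The pentagon equation in low depth}\label{sec:low}

\subsection{The anti-invariant solutions}
Let $\varphi\in\mathbb L_n$ be homogeneous of degree $d\ge2$ in $y$. Let $F(v_0,\dots,v_d)$ be its gap polynomial for the passive letter $x$. Following \cite{FKRS}, we have $\varphi\in\lkv_{n,d}$ if $F$ is invariant under cyclic permutations and
\begin{equation}\label{eq:ins}
\sum_{i=0}^{d-1}F(w_1,\dots,w_i,w,w_{i+1},\dots,w_d)=0 .
\end{equation}
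These are the push-invariance and circ-neutrality conditions of \cite{FKRS}, written for the translation-invariant polynomial $F$. By (L1) we also have
\begin{equation}\label{eq:rev}
F(v_d,\dots,v_0)=(-1)^{n-1}F(v_0,\dots,v_d).
\end{equation}

\begin{proposition}\label{prop:parity}
If $2\le d\le4$ and $n-d$ is odd, then $\lkv_{n,d}=0$.
\end{proposition}

\begin{proof}
The sign in \eqref{eq:rev} is $(-1)^d$. We abbreviate $F(v_i,v_j,\dots)$ to $F(ij\dots)$.

If $d=2$, then $F$ is symmetric by \eqref{eq:rev} and antisymmetric by \eqref{eq:ins}. So $F=0$.

If $d=3$, insert $0$ into $(123)$ and $1$ into $(023)$. Subtracting the two relations gives $F(1203)=F(0213)$. By \eqref{eq:rev} and cyclicity these two values are opposite. So $F=0$.

Let $d=4$. We first show that $F$ is totally antisymmetric. For $\{i,j,l\}=\{2,3,4\}$ put $A(ijl)=F(01ijl)$ and $N(i;j,l)=F(0i1jl)$. Insert $i$ into $(01jl)$, and insert $1$ into $(0ijl)$. Using \eqref{eq:rev}, we get
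\begin{gather*}
N(i;j,l)=-A(ijl)-A(jil)-A(jli),\\
A(ijl)+A(lji)+N(i;j,l)+N(l;j,i)=0 .
\end{gather*}
Substituting the first relation into the second gives $A(jil)=-A(jli)$. Together with cyclicity, this proves total antisymmetry.

Next we use the Lie property. Write $v'=v+e$. Shuffling one letter with three letters gives
\[
F(v_0,v_0',v_1',v_2',v_3')+F(v_0,v_1,v_1',v_2',v_3')+F(v_0,v_1,v_2,v_2',v_3')+F(v_0,v_1,v_2,v_3,v_3')=0 .
\]
Add the same relation with $v_1$ and $v_2$ exchanged. The first and last terms cancel by antisymmetry. Fix $v_0$ and $v_3'$, which are arbitrary, and put $H=F(v_0,\cdot,\cdot,\cdot,v_3')$. With $(P,Q,R,T)=(v_1,v_2,v_2',v_1')$, what remains is
\[
H(P,T,R)+H(P,Q,R)+H(Q,R,T)+H(Q,P,T)=0\qquad\text{whenever }P+R=Q+T .
\]
Now add the same relation with $Q$ and $T$ exchanged. The last two terms cancel, and we obtain
\[
H(P,Q,R)=-H(P,P+R-Q,R).
\]

Thus $F$ changes sign under $v_2\mapsto v_1+v_3-v_2$. By antisymmetry it also changes sign under $v_2\mapsto v_1+v_4-v_2$. So $F$ is invariant under $v_2\mapsto v_2+(v_4-v_3)$. A polynomial with this property does not depend on $v_2$. Being antisymmetric, $F$ is zero.
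\end{proof}

\begin{corollary}\label{cor:odd}
If $\psi\in\rr$ and $\Theta\psi=-\psi$, then $\psi$ has depth $\ge5$.
\end{corollary}

\begin{proof}
Suppose $\psi\ne0$, and let $\varphi$ be its part of lowest depth $d$. Since $[z,u_x]=[y,\psi]$, the polynomial $u_x$ has depth $\ge d+1$. So $\varphi$ is also the lowest part of $u_y$, and the lowest part of $\Theta\psi$ is $\varphi(-x,y)=(-1)^{n-d}\varphi$. Hence $n-d$ is odd. Lemma~\ref{lem:even} then excludes $d=1$.

As $h$ has depth $\ge3$, the polynomial $\mu h$ has depth $\ge2$. So $\lambda=0$ in \eqref{eq:lambda}, and $\mu u_y+d^R_yu_y=0$. The part of depth $d-1$ of this equation is $\mu_y\varphi+d^R_y\varphi=0$, which is \eqref{eq:ins}.

The words of $h$ of depth $d+1$ that begin with $y$ add up to $y\varphi$. So the rotation invariance of $h$ makes $F$ cyclic. Thus $\varphi\in\lkv_{n,d}$, and Proposition~\ref{prop:parity} gives $d\ge5$.
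\end{proof}

\subsection{The invariant solutions in depth five}

\begin{proposition}\label{prop:five}
If $\psi\in\rr$ and $\Theta\psi=\psi$, then $\alpha$ has depth $\ge6$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:B}, every word of $\alpha$ contains two letters $p$ and three letters $b$. It also contains a letter $a$, so $\alpha=0$ if $n\le5$. Assume $n\ge6$. The part $\gamma$ of $\alpha$ of depth $5$ has degree $2$ in $p$ and degree $3$ in $b$. We must show that $\gamma=0$.

\emph{Step 1: $\gamma_{ppbbb}=0$.} For positive integers $i_1,\dots,i_5$ of sum $n$, put
\[
\Lambda(12345)=l_{(i_1,i_2,i_3),(i_4,i_5)}(\alpha),
\]
and similarly for permutations of the entries. All the other $l_{\be,\bff}(\alpha)$ of total depth $\le5$ vanish. By Proposition~\ref{prop:furusho}(i), $D(\bk,\bm)=0$ if the total depth is $\le4$, or if it is $5$ and $\dep(\bk)=1$. The same proposition gives
\begin{align*}
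D\big((i_4,i_5),(i_1,i_2,i_3)\big)&=-\Lambda(12345),\\
D\big((i_1,i_2,i_3),(i_4,i_5)\big)&=-\Lambda(14523)-\Lambda(41523).
\end{align*}
These two values are equal, since the stuffle product is commutative.

Now evaluate $\psi$ on the product $(i_2,i_3)*(i_1)*(i_4,i_5)$. The result is zero, because the product has a factor of depth one. Expanding $(i_1)*(i_4,i_5)$ first, we find
\[
\Lambda(14523)+\Lambda(41523)+\Lambda(45123)=0 .
\]
Hence $\Lambda(12345)=-\Lambda(45123)$. This rotation has order five, so $\Lambda=-\Lambda$ and $\Lambda=0$.

\emph{Step 2: relations from the reduced coaction.} The part of depth $4$ of $\cM\alpha=0$ splits by bidegree into
\[
(\mu_p+d^R_p)\gamma=0,\qquad \mu_b\gamma=0 .
\]
By Step 1 and (L1), $\gamma_{bbbpp}=0$. The first equation, read on the pattern $bbbp$, then gives $\gamma_{pbbbp}=0$. Put
\[
U=\gamma_{pbpbb},\qquad V=\gamma_{pbbpb},\qquad W=\gamma_{bppbb}.
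\]
The first equation on the pattern $bpbb$, and the second on the pattern $pbpb$, read
\begin{align*}
U(w,v_0,v_1,v_2,v_3,v_4)+W(v_0,v_1,w,v_2,v_3,v_4)&=0,\\
U(v_0,v_1,v_2,v_3,w,v_4)+V(v_0,v_1,w,v_2,v_3,v_4)&=0 .
\end{align*}
In the difference variables they become
\begin{align*}
U[u_1,\dots,u_5]&=-W[u_2,\,-u_1-u_2,\,u_1+u_2+u_3,\,u_4,\,u_5],\\
U[u_1,\dots,u_5]&=-V[u_1,\,u_2+u_3+u_4,\,-u_3-u_4,\,u_3,\,u_4+u_5].
\end{align*}

\emph{Step 3: relations from the Lie property.} Shuffle $b$ with $ppbb$, and shuffle $p$ with $pbbb$. Since $\gamma_{ppbbb}=\gamma_{pbbbp}=0$, only two terms survive in each relation:
\[
W[u_1,\dots,u_5]=-U[u_2,u_1,u_3,u_4,u_5],\qquad V[u_1,\dots,u_5]=-U[u_1,u_2,u_4,u_3,u_5].
\]
Combining these with Step 2, we get
\begin{align}
U[u_1,\dots,u_5]&=U[-u_1-u_2,\,u_2,\,u_1+u_2+u_3,\,u_4,\,u_5],\label{eq:U1}\\
U[u_1,\dots,u_5]&=U[u_1,\,u_2+u_3+u_4,\,u_3,\,-u_3-u_4,\,u_4+u_5].\label{eq:U2}
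\end{align}

\emph{Step 4: conclusion.} The square of the substitution in \eqref{eq:U1} is $u_3\mapsto u_3+u_2$. So the polynomial $U$ does not depend on its third argument.

In \eqref{eq:U2}, the quantity $t=u_3+u_4$ is therefore a free parameter. Taking $t=0$ shows that $U$ depends on $u_4,u_5$ only through $u_4+u_5$. Taking $t$ arbitrary then shows that $U$ is a function of $u_1$ and $s=u_2+u_4+u_5$. By \eqref{eq:U1}, this function is unchanged when $u_1$ is replaced by $-u_1-u_2$ with $s$ fixed. So it does not depend on $u_1$.

Thus $U=g(s)$ and $V=-g(s)$ for some polynomial $g$, where in both cases $s$ is the sum of the variables attached to the letters $b$.

Finally, shuffle $pb$ with $pbb$. The ten terms consist of six of pattern $ppbbb$, three of pattern $pbpbb$ and one of pattern $pbbpb$. This gives $3g-g=0$, so $U=V=0$. All four patterns that begin with $p$ now vanish, and $\gamma=0$ by (L2).
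\end{proof}

\subsection{Proofs of Theorems \ref{thm:A} and \ref{thm:C}}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Part (ii) is Proposition~\ref{prop:five}. It applies to $\dmr_0$ by Corollary~\ref{cor:dmr}, and to $\rc_0\cap\Vep$ by Lemma~\ref{lem:theta}.

For (i), use Lemma~\ref{lem:theta} to write $\psi=\psi^++\psi^-$, with $\psi^\pm\in\rr$ and $\Theta\psi^\pm=\pm\psi^\pm$. Then $\alpha(\psi^+)$ has depth $\ge6$ by (ii). The defect $\alpha(\psi^-)$ has depth $\ge5$ by Corollary~\ref{cor:odd} and Lemma~\ref{lem:formula}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
(i) Every word of $\alpha$ contains the letter $a$. So for $n\le5$, Theorem~\ref{thm:A} gives $\alpha=0$, and $\psi\in\grt_1\subset\dmr_0$.

For $n\ge6$, Racinet's correction term does not enter the relations of total depth $\le5$. These relations are $D(\bk,\bm)=0$, and they follow from Theorem~\ref{thm:A} and Proposition~\ref{prop:furusho}(i).

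(ii) The inclusion $\ls\subset\lkv$ is proved in \cite{FKRS}. For $d\ge2$, an element of $\lkv_{n,d}$ lies in $\ls_{n,d}$ when $F(v_1,\dots,v_d,0)$ satisfies the shuffle relations in $v_1,\dots,v_d$. By Proposition~\ref{prop:parity}, it suffices to treat the case where $d\le5$ and $n-d$ is even.

In a free algebra on letters $e_1,\dots,e_d$ over $k(v_0,\dots,v_d)$, consider
\[
\Phi=\sum_{\sigma\in S_d}F(v_0,v_{\sigma(1)},\dots,v_{\sigma(d)})\,e_{\sigma(1)}\cdots e_{\sigma(d)} .
\]
By cyclicity and \eqref{eq:ins}, each derivation $e_i\mapsto1$ kills $\Phi$. By the Poincar\'e--Birkhoff--Witt theorem, $\Phi$ is then a sum of symmetrized products of Lie polynomials of degree $\ge2$.

The antipode acts on a symmetrized product of $j$ Lie polynomials by $(-1)^j$. Cyclicity and \eqref{eq:rev} give $S\Phi=-\Phi$, so only odd $j$ occur. As $d\le5$, this forces $j=1$. Hence $\Phi$ is a Lie polynomial, which gives the required shuffle relations.
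\end{proof}

\section{Polylogarithmic description of the Grothendieck--Teichm\"uller Lie algebra}\label{sec:grt}

Let $d_n$ be the dimension in weight $n$ of the free Lie algebra on generators of weights $3,5,7,\dots$. By \cite{Br}, the weight $n$ part of $\grt_1$ has dimension at least $d_n$.

We recall the constructions of \cite{W} that we need. They take place over $\F_2$. Let $\mathcal R=\F_2\langle A,B,C\rangle$, with $A,C$ of weight $2$ and $B$ of weight $1$. By \cite[Lemma~2.1]{W}, every $\psi\in\mathbb L_n(\F_2)$ is uniquely of the form $P(x^2,y,[x,y])$, with $P$ in the ideal of $\Lie(A,B,C)$ generated by $B$ and $C$. Put $f(B,C)=P(0,B,C)$.

Define derivations $E,T$ of $\mathcal R$ by
\[
E\colon(A,B,C)\mapsto([A,B],0,[A,B]),\qquad T\colon(A,B,C)\mapsto(0,[C,B],[A,B^2]).
\]
In \cite[Lemma~3.1]{W}, Willwacher constructs a representation $\rho$ of $\ft_4$ on $\mathcal R[\varepsilon,\eta]/(\varepsilon^2,\eta^2)$ in which $t_{12}$ acts as multiplication by $\varepsilon$. He shows in the proof of \cite[Proposition~3.2]{W} that, for the five pairs $(u,v)$ of \eqref{eq:alpha}, the operators $\rho(u^2),\rho(v),\rho([u,v])$ preserve $\mathcal R$. In the order of \eqref{eq:alpha}, they restrict there to
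\[
(0,0,L_A),\quad (L_A,E+L_B,L_A+T),\quad (0,L_B,0),\quad (0,E,L_C+T),\quad (L_A,L_B,L_C).
\]
The operator $L_A$ commutes with $E+L_B$ and with $T$. Therefore, for every $\psi$ of weight $n\ge3$,
\begin{equation}\label{eq:W}
\rho(\alpha(\psi))(1)=P+f(E,L_C+T)(1)+f(E+L_B,T)(1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:D}]
For a field $K$, let $\mathcal V_n(K)\subset\mathbb L_n(K)$ be the space defined by the vanishing condition of the theorem. The equations have integer coefficients, so $\dim\mathcal V_n(k)\le\dim\mathcal V_n(\F_2)$. Since $\mathcal V_n(k)$ contains the weight $n$ part of $\grt_1$, it suffices to prove that $\dim\mathcal V_n(\F_2)\le d_n$.

Let $\psi\in\mathcal V_n(\F_2)$. Then $\alpha$ lies in the two-sided ideal of $U\ft_4$ generated by $t_{12}^2$. This has two consequences.

First, $\rho(\alpha)=0$, because $\varepsilon^2=0$. By \eqref{eq:W}, the polynomial $P$, and hence $\psi$, is determined by $f$.

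Second, consider the morphism
\[
t_{12},t_{34}\mapsto x,\qquad t_{23},t_{14}\mapsto y,\qquad t_{13},t_{24}\mapsto z .
\]
It sends $\alpha$ to $\psi(x,y)+\psi(y,x)$. So this polynomial lies in the ideal generated by $x^2$.

These two facts are all that the argument of \cite[Section~3.3]{W} requires, as we now check. On $\F_2\langle B,C\rangle$ take the derivations
\[
\partial\colon(B,C)\mapsto(C,0),\qquad \delta\colon(B,C)\mapsto(B^2+C,[B,C]).
\]
Both have square zero. Let $\vartheta$ be the representation of $\mathcal R$ given by $(A,B,C)\mapsto(L_{B^2},\partial,L_C)$, and put $Q(r)=\vartheta(r)(1)$. As shown there, $QE=\delta Q$, $QT=0$ and $QL_r=\vartheta(r)Q$. Applying $Q$ to \eqref{eq:W} gives
\[
Q(P)=f(\delta,L_C)(1).
\]
Since $\partial^2=0$, the second fact gives $\vartheta(P)=\psi(L_B,\partial)=\psi(\partial,L_B)=L_f$. Hence $f=f(\delta,L_C)(1)$.

Now $[\delta,L_C]=L_{[B,C]}$ and $\ad_\delta^2=0$, so $f$ lies in the Lie algebra generated by $C$ and $[B,C]$. For $n\ge3$, the weight $n$ part of this Lie algebra has dimension $d_n$ \cite[Lemma~2.3]{W}. Therefore $\dim\mathcal V_n(\F_2)\le d_n$.
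\end{proof}

\end{document}
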